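\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CT}{\mathcal C}
\newcommand{\dA}{\,d\mathcal L^2}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Yang's theorem on polynomial modules]{A short proof of Yang's theorem on Cauchy transforms and polynomial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\C$ be compact, let $U\subset K$ be open, and let $A(K,U)$ consist of the continuous functions on $K$ that are analytic in $U$. L.~Yang proved that some positive measure $\eta$ supported off $U$ has a continuous Cauchy transform $\CT\eta$ for which the functions $p+q\,\CT\eta$, with $p$ and $q$ polynomials, are dense in $A(K,U)$. We give a short proof, which shows that a generic $\eta$ works. The Vitushkin--Paramonov approximation scheme is replaced by duality and one integration by parts on the real line. The only deep result used in this proof is Tolsa's inequality $\alpha\le C\alpha_+$, and it can be avoided if the generator is not required to be a Cauchy transform.
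\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Throughout, $K\subset\C$ is compact and $U$ is an open subset of $\C$ contained in $K$. We write $A(K,U)$ for the functions in $C(K)$ that are analytic in $U$, and $A(K)$ when $U$ is the interior of $K$. Let $\mathcal P$ be the polynomials in $z$, and let $R(K)$ be the uniform closure on $K$ of the rational functions with poles outside $K$. Given $\phi\in C(K)$, put
\[
P(\phi,K)=\overline{\mathcal P+\mathcal P\phi},\qquad
PR(\phi,K)=\overline{R(K)+\mathcal P\phi},
\]
with closures in $C(K)$. The symbol $\|\cdot\|$ means the supremum over $\C$ for a function and the total variation for a measure.

For a compact set $F$, let $A_0(F)$ be the space of functions in $C_0(\C)$ (continuous, and vanishing at infinity) that are analytic off $F$. The continuous analytic capacity of $F$ is
\[
\alpha(F)=\sup\{|f'(\infty)|:\ f\in A_0(F),\ \|f\|\le1\},
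\]
where $f'(\infty)=\lim_{z\to\infty}zf(z)$. For any other set one takes the supremum over its compact subsets. The open disc $B(a,\delta)$ has capacity $\delta$. See \cite[Chapter VIII]{G69} for background.

Area measure is denoted by $\mathcal L^2$. If $\nu$ is a finite measure with compact support, its Cauchy transform
\[
\CT\nu(z)=\int\frac{d\nu(\zeta)}{\zeta-z}
\]
converges absolutely $\mathcal L^2$-almost everywhere. As in \cite{Y19b}, we call $\CT\nu$ continuous if it has a continuous representative, and we then identify it with that representative. We abbreviate $\CT(h\mathcal L^2)$ to $\CT h$. For $E\subset\C$, let $M_c^+(E)$ be the cone of finite positive measures that have compact support contained in $E$ and a continuous Cauchy transform.

Tolsa \cite{To04} settled the inner boundary conjecture: $R(K)=A(K)$ whenever the inner boundary of $K$ has zero continuous analytic capacity. In general $R(K)$ can be smaller than $A(K)$, and Yang \cite[Problem 3]{Y19a} asked whether one function always makes up the difference.

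\begin{question}\label{Q}
Does every compact set $K$ admit a $\phi\in A(K)$ with $PR(\phi,K)=A(K)$?
\end{question}

He answered this in \cite{Y19b} with the following theorem and its companion.

\begin{theorem}[Yang]\label{Main}
There is an $\eta\in M_c^+(\C\setminus U)$ with $A(K,U)=P(\CT\eta,K)$.
\end{theorem}

\begin{theorem}[Yang]\label{MainR}
There is an $\eta\in M_c^+(K\setminus U)$ with $A(K,U)=PR(\CT\eta,K)$.
\end{theorem}

We give short proofs of both, including the sharper location of the support in \cite[Theorem 5.1]{Y19b}. Section 2 states Tolsa's theorem and proves two elementary lemmas. In Section 3 we fix a compact set $F$ and a scale $\delta$, and choose measures $\mu_1,\dots,\mu_N\in M_c^+(F)$ that live in \emph{disjoint} discs of radius $\delta$. We show that, for small $\delta$, a given $f\in A_0(F)$ is close to a linear combination of the $\CT\mu_j$, and that the coefficients can be taken \emph{positive} if $f$ is the transform of a positive measure. In Section 4, Runge's theorem recovers each $\CT\mu_j$ from any one combination with positive coefficients. So every $\eta$ has a small perturbation whose module nearly contains $f$, and Baire's theorem produces a generator. Section 5 deduces Theorems \ref{Main} and \ref{MainR}.

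We end with the relation to earlier work. The only previous proof we know is the one in \cite{Y19b}. Like ours, it rests on Theorem \ref{Tolsa} below, and some input of this kind is unavoidable (Remark \ref{Needed}). It also uses Paramonov's version \cite{P95} of Vitushkin's scheme \cite{V67}, curvature of measures, the capacitary weak type estimate for the maximal Cauchy transform, the existence of principal values off a set of zero analytic capacity, a continuity lemma from \cite{ACY19}, and an inductive construction of $\eta$ off a dense family of lines. None of these is needed here.

Several of our ingredients are borrowed. Localization and the estimate in Lemma \ref{Smooth} go back to Vitushkin \cite{V67}. The idea that second order errors can be controlled one row at a time is Paramonov's \cite{P95}; our use of Lemma \ref{Calculus} along lines can be seen as a dual substitute for his grouping of squares. That lemma is a relative of the nonlinear interpolation inequalities in \cite{MK86} and \cite{KP11}. Building $\eta$ from nearly extremal measures on small sets, with the help of Runge's theorem, is part of Yang's construction. The discs are selected as in Vitali's covering lemma. Category arguments are a standard source of cyclic vectors, and Theorem \ref{Generic} is analogous to Bram's theorem \cite{B55} that multiplication by $z$ is cyclic on $L^2(\mu)$.

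\section{\textbf{Preliminaries}}

The letter $C$ denotes absolute constants, and $A\lesssim B$ means $A\le CB$. For a bounded set $E$, let
\[
\alpha_+(E)=\sup\{\|\mu\|:\ \mu\in M_c^+(E),\ \|\CT\mu\|\le1\}.
\]

\begin{theorem}[Tolsa \cite{To04}]\label{Tolsa}
For bounded Borel sets $E,E_1,E_2\subset\C$:

(1) $\alpha(E)\lesssim\alpha_+(E)$;

(2) $\alpha(E_1\cup E_2)\lesssim\alpha(E_1)+\alpha(E_2)$.
\end{theorem}

Part (2) is not used for Theorem \ref{Main}. It serves only to restrict the support of $\eta$ further.

Let $f\in C_0(\C)$, and let $\nu$ be a finite measure with compact support. By Weyl's lemma and Liouville's theorem,
\begin{equation}\label{dbar}
f=\CT\nu\quad\Longleftrightarrow\quad \dbar f=-\pi\nu\ \text{ as distributions.}
\end{equation}
Put $\omega(f,\delta)=\sup_{|z-\zeta|\le\delta}|f(z)-f(\zeta)|$. For a smooth $\varphi$ with compact support in $B(a,\delta)$, Vitushkin's localization of $f$ is
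\[
T_\varphi f(z)=\frac1\pi\int\frac{f(\zeta)-f(z)}{\zeta-z}\,\dbar\varphi(\zeta)\dA(\zeta)
=\varphi(z)f(z)+\frac1\pi\CT(f\dbar\varphi)(z).
\]
It belongs to $C_0(\C)$ and satisfies
\begin{equation}\label{Loc}
\dbar T_\varphi f=\varphi\,\dbar f,\qquad
\|T_\varphi f\|\lesssim\omega(f,\delta)\,\delta\,\|\dbar\varphi\|.
\end{equation}
The identity follows from the second formula. The bound follows from the first formula on $\overline{B(a,\delta)}$, and from the maximum principle elsewhere.

\begin{lemma}\label{Smooth}
Let $F$ be compact, $f\in A_0(F)$ and $\delta>0$. There is a smooth function $h$ with compact support such that $\|f-\CT h\|\le\omega(f,\delta)$ and
\[
|h(a)|\lesssim\omega(f,\delta)\,\delta^{-2}\alpha(F\cap B(a,\delta)),\qquad a\in\C.
\]
If $f=\CT\eta$ with $\eta\ge0$, then $h\ge0$.
\end{lemma}

\begin{proof}
Take a smooth $\rho\ge0$ with compact support in $B(0,\delta)$, integral $1$, and $\|\dbar\rho\|\lesssim\delta^{-3}$. Let $h=-\frac1\pi\dbar(f*\rho)$. By \eqref{dbar}, $\CT h=f*\rho$, which is within $\omega(f,\delta)$ of $f$, and $h=\eta*\rho$ if $f=\CT\eta$. With $\varphi(z)=\rho(a-z)$ we have
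\[
h(a)=\frac1\pi\int f\,\dbar\varphi\dA=-(T_\varphi f)'(\infty).
\]
Since $T_\varphi f\in A_0(F\cap\spt\varphi)$, the bound for $h$ follows from \eqref{Loc} and the definition of $\alpha$.
\end{proof}

\begin{lemma}\label{Calculus}
Let $u\in C^2(\mathbb R)$ be real, with $u'(x)\to0$ as $x\to\pm\infty$. For every $L>0$,
\[
\int_{\{|u|\le L|u'|\}}|u|\,dx\le3L^2\int_{\mathbb R}|u''|\,dx.
\]
\end{lemma}

\begin{proof}
After rescaling $x$ we may assume $L=1$. Let $\epsilon>0$ and $r=(u^2+u'^2+\epsilon)^{1/2}$. Then
\[
\Big(\frac{uu'}{r}\Big)'
=\frac{u'^2(u'^2+\epsilon)}{r^3}+\frac{u(u^2+\epsilon)}{r^3}\,u''
\ge\frac{u'^4}{r^3}-|u''|.
\]
As $|uu'/r|\le|u'|$ vanishes at $\pm\infty$, integration gives $\int u'^4/r^3\le\int|u''|$. Now let $\epsilon\downarrow0$. Where $0<|u|\le|u'|$, the integrand increases to a limit that is at least $2^{-3/2}|u'|\ge|u|/3$.
\end{proof}

\section{\textbf{Continuous Cauchy transforms on disjoint discs}}

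The following theorem is the main step. Note that the measures $\mu_j$ do not depend on $h$.

\begin{theorem}\label{Discs}
Let $E$ be a bounded Borel set and $\delta>0$. There are open discs $B_1,\dots,B_N$ $(N\ge0)$ with disjoint closures, and measures $\mu_j\in M_c^+(E\cap B_j)$, with the following property. If $h$ is a Borel function and
\[
|h(a)|\le\delta^{-2}\alpha(E\cap B(a,\delta)),\qquad a\in\C,
\]
then $\|\CT h-\sum_jc_j\CT\mu_j\|\lesssim1$ for some $c_j\in\C$. If $h\ge0$, one can take all $c_j\ge0$.
\end{theorem}

\begin{proof}
Replacing $E$ by $E/\delta$ and $h(a)$ by $\delta h(\delta a)$, we may assume $\delta=1$. Put $w(a)=\alpha(E\cap B(a,1))\le1$. By splitting $h$ into four parts, it is enough to treat the case $0\le h\le w$. Such an $h$ is bounded and has compact support, so $\CT h\in C_0(\C)$.

\emph{Step 1: the measures.} Choose $a_1,a_2,\dots$ in turn so that
\[
a_j\in G_j:=\{a:\ w(a)>0,\ |a-a_i|>2\text{ for all }i<j\}
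\]
and $w(a_j)\ge\frac12\sup_{G_j}w$. Since $\{w>0\}$ is bounded, some $G_{N+1}$ is empty, and there we stop. The discs $B_j=B(a_j,1)$ have disjoint closures. Theorem \ref{Tolsa}(1) gives $\mu_j\in M_c^+(E\cap B_j)$ with $\|\mu_j\|=w(a_j)$ and $\|\CT\mu_j\|\lesssim1$.

Suppose $h(a)>0$, and take the last $j$ with $a\in G_j$. Then $|a-a_j|\le2$ and $h(a)\le2w(a_j)$. So the measure $\sigma_a=h(a)\mu_j/w(a_j)$ satisfies
\begin{equation}\label{Sigma}
\spt\sigma_a\subset B(a,3),\qquad\|\sigma_a\|=h(a)\le1,\qquad\|\CT\sigma_a\|\lesssim1.
\end{equation}

\emph{Step 2: duality.} Let $d$ be the distance in $C_0(\C)$ from $\CT h$ to the convex cone $\{\sum c_j\CT\mu_j:\ c_j\ge0\}$. We must show that $d\lesssim1$. By the Hahn--Banach theorem there is a complex measure $\nu$ on $\C$ with $\|\nu\|\le1$ such that
\begin{equation}\label{HB}
d\le\re\int\CT h\,d\nu,\qquad \re\int\CT\mu_j\,d\nu\le0\quad(1\le j\le N).
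\end{equation}
Fix once and for all a smooth function $k$ on $\C$ with $k(z)=1/z$ for $|z|\ge1$, and set
\[
u(a)=\re\int k(a-z)\,d\nu(z),\qquad
e(a)=\int\frac{d|\nu|(z)}{(1+|a-z|)^3}.
\]
Then $u$ is smooth and $\nabla u$ vanishes at infinity. The function $(1+|z|)^{-3}$ is integrable over the plane and $|\nabla^2k(z)|\lesssim(1+|z|)^{-3}$, so
\begin{equation}\label{Hess}
\int e\dA\lesssim1,\qquad\sup_{B(a,3)}|\nabla^2u|\lesssim e(a).
\end{equation}
Since $1/z-k(z)$ is integrable and $0\le h\le1$, \eqref{HB} and Fubini's theorem give
\begin{equation}\label{Goal}
d\le C+\int hu\dA.
\end{equation}

\emph{Step 3: a pointwise inequality.} We claim that
\begin{equation}\label{Point}
h(a)u(a)\le3h(a)|\nabla u(a)|+Ce(a),\qquad a\in\C.
\end{equation}
We may assume $h(a)>0$. By \eqref{Sigma}, the function
\[
z\mapsto\int k(\zeta-z)\,d\sigma_a(\zeta)-\CT\sigma_a(z)
\]
is bounded by an absolute constant and vanishes outside $B(a,4)$. Integrate it against $\nu$ and take real parts. As $\sigma_a$ is a positive multiple of some $\mu_j$, \eqref{HB} yields
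\[
\int u\,d\sigma_a\le C|\nu|(B(a,4))\lesssim e(a).
\]
By Taylor's formula and \eqref{Hess},
\[
u(a)\le u(\zeta)+3|\nabla u(a)|+Ce(a),\qquad\zeta\in B(a,3).
\]
Integrating this with respect to $\sigma_a$, whose mass is $h(a)\le1$, proves \eqref{Point}.

\emph{Step 4: integration.} Where $u>6|\nabla u|$, \eqref{Point} gives $hu\lesssim e$. Where $0<u\le6|\nabla u|$, we have $hu\le|u|\le9\max(|u_x|,|u_y|)$. Everywhere else $hu\le0$. Therefore
\[
\int hu\dA\le C\int e\dA
+\int_{\{|u|\le9|u_x|\}}|u|\dA+\int_{\{|u|\le9|u_y|\}}|u|\dA.
\]
Apply Lemma \ref{Calculus} on each horizontal line and on each vertical line. It bounds the last two terms by $C\int(|u_{xx}|+|u_{yy}|)\dA$. Now \eqref{Hess} and \eqref{Goal} give $d\lesssim1$.
\end{proof}

\begin{corollary}\label{Approx}
Let $F$ be compact, let $\delta>0$, and let $\mu_1,\dots,\mu_N$ be given by Theorem \ref{Discs} for $E=F$. For each $f\in A_0(F)$ there are $c_j\in\C$ with
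\[
\Big\|f-\sum_jc_j\CT\mu_j\Big\|\lesssim\omega(f,\delta).
\]
If $f=\CT\eta$ with $\eta\in M_c^+(F)$, one can take all $c_j\ge0$.
\end{corollary}

\begin{proof}
For $f\ne0$, apply Theorem \ref{Discs} to $h/(C\omega(f,\delta))$, with $h$ from Lemma \ref{Smooth}.
\end{proof}

The next corollary is not needed for Theorem \ref{Main}.

\begin{corollary}\label{Split}
The space $R(K)+A_0(K\setminus U)|_K$ is dense in $A(K,U)$.
\end{corollary}

\begin{proof}
Extend $f\in A(K,U)$ to a continuous function that vanishes outside a closed disc $D\supset K$. Then $f\in A_0(D\setminus U)$, and $D\setminus U$ is the union of $E_1=K\setminus U$ and $E_2=D\setminus K$. Fix $\delta>0$ and take $h$ from Lemma \ref{Smooth}. The functions $w_i(a)=\alpha(E_i\cap B(a,\delta))$ are lower semicontinuous, because a compact subset of $B(a,\delta)$ stays in the disc when $a$ moves slightly. Let $h_1=h$ on the Borel set $\{w_1\ge w_2\}$ and $h_1=0$ elsewhere, and let $h_2=h-h_1$. By Theorem \ref{Tolsa}(2), $|h_i|\lesssim\omega(f,\delta)\delta^{-2}w_i$.

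Applying Theorem \ref{Discs} to $E_1$ and to $E_2$, we obtain $g_i\in C_0(\C)$, analytic off a compact subset of $E_i$, with $\|f-g_1-g_2\|\lesssim\omega(f,\delta)$. Here $g_1\in A_0(K\setminus U)$, and $g_2|_K\in R(K)$ by Runge's theorem. Let $\delta\to0$.
\end{proof}

\section{\textbf{The space $P(\CT\eta,K)$ for generic $\eta$}}

In this section $K$ and $F$ are arbitrary compact sets. We give $M_c^+(F)$ the metric $\|\CT\eta-\CT\eta'\|$. Positive distributions are measures, so by \eqref{dbar} the map $\eta\mapsto\CT\eta$ identifies $M_c^+(F)$ with the closed cone $\{f\in A_0(F):\ -\dbar f\ge0\}$. Hence $M_c^+(F)$ is complete. It is nonempty, since it contains $0$.

\begin{lemma}\label{Runge}
Let $B_1,\dots,B_N$ be open discs with disjoint closures. Let $g_j\in C_0(\C)$ be analytic off a compact subset of $B_j$, and let $\phi=\sum_jg_j$. Then $g_j|_K\in P(\phi,K)$ for every $j$.
\end{lemma}

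\begin{proof}
Take a smooth $\varphi$ with compact support in $\bigcup_iB_i$ and equal to $1$ near $\spt\dbar\phi$. Let $\chi$ be the indicator function of $\overline{B_j}$. Then $\chi\varphi$ is smooth, and $T_{\chi\varphi}\phi=g_j$ by \eqref{Loc} and Liouville's theorem. In the same way, for $p\in\mathcal P$ the function $T_{p\varphi}\phi-p\phi$ is entire and of polynomial growth, so $T_{p\varphi}\phi\in\mathcal P+\mathcal P\phi$.

The set $\bigcup_i\overline{B_i}$ has connected complement, so Runge's theorem gives polynomials $p_n$ that converge to $\chi$ uniformly on it. Then
\[
\dbar(p_n\varphi-\chi\varphi)=(p_n-\chi)\,\dbar\varphi\to0
\]
uniformly. By \eqref{Loc}, applied with one large disc, $T_{p_n\varphi}\phi\to g_j$ uniformly.
\end{proof}

\begin{theorem}\label{Generic}
The measures $\eta\in M_c^+(F)$ with $A_0(F)|_K\subset P(\CT\eta,K)$ form a dense $G_\delta$ subset of $M_c^+(F)$.
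\end{theorem}

\begin{proof}
For $f\in A_0(F)$ and $\epsilon>0$, let $V(f,\epsilon)$ be the set of $\eta\in M_c^+(F)$ such that
\[
\sup_K|f-p-q\,\CT\eta|<\epsilon\quad\text{for some }p,q\in\mathcal P.
\]
This set is open. The set in the theorem is $\bigcap_{m,n}V(f_m,1/n)$, where $\{f_m\}$ is dense in the separable space $A_0(F)$. By Baire's theorem it suffices to show that each $V(f,\epsilon)$ is dense.

Let $\eta\in M_c^+(F)$ and $t>0$. Apply Corollary \ref{Approx} to $f$ and to $\CT\eta$ with the same small $\delta$. We get $b_j\in\C$ and $c_j\ge0$ with
\[
\Big\|f-\sum_jb_j\CT\mu_j\Big\|<\epsilon,\qquad
\Big\|\CT\eta-\sum_jc_j\CT\mu_j\Big\|<t.
\]
Increasing the $c_j$ slightly, we may assume that they are all positive. The measure $\eta'=\sum_jc_j\mu_j\in M_c^+(F)$ is within $t$ of $\eta$. By Lemma \ref{Runge} with $g_j=c_j\CT\mu_j$, the space $P(\CT\eta',K)$ contains each $\CT\mu_j$, and hence $\sum_jb_j\CT\mu_j$. Thus $\eta'\in V(f,\epsilon)$.
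\end{proof}

\section{\textbf{Choice of $\eta$ in Theorems \ref{Main} and \ref{MainR}}}

If $\eta\in M_c^+(\C\setminus U)$, then $\CT\eta$ is analytic in $U$, so
\[
P(\CT\eta,K)\subset PR(\CT\eta,K)\subset A(K,U).
\]
The reverse inclusions come from Theorem \ref{Generic} with a suitable $F$.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $D$ be a closed disc containing $K$ in its interior, and let $F=D\setminus U$. Every $f\in A(K,U)$ has a continuous extension that vanishes outside $D$, so $A(K,U)=A_0(F)|_K$. Apply Theorem \ref{Generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainR}]
Take $\eta$ from Theorem \ref{Generic} with $F=K\setminus U$. The closed space $PR(\CT\eta,K)$ contains $R(K)$ and $A_0(K\setminus U)|_K$. By Corollary \ref{Split} it contains $A(K,U)$.
\end{proof}

Let $\widehat K$ be the union of $K$ and the bounded components of $\C\setminus K$. We also recover the sharper form of Theorem \ref{Main} given in \cite[Theorem 5.1(1)]{Y19b}.

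\begin{theorem}\label{Hull}
There is an $\eta\in M_c^+(\widehat K\setminus U)$ with $A(K,U)=P(\CT\eta,K)$.
\end{theorem}

\begin{proof}
Take $\eta$ from Theorem \ref{Generic} with $F=\widehat K\setminus U$. Since $A_0(K\setminus U)\subset A_0(F)$, Corollary \ref{Split} reduces the claim to showing that $(z-a)^{-n}\in P(\CT\eta,K)$ for $a\notin K$ and $n\ge1$. If $a\notin\widehat K$, this follows from Runge's theorem. If $a\in\widehat K\setminus K$, we can change $(z-a)^{-n}$ on a small disc about $a$, contained in $\widehat K\setminus K$, so that it becomes a member of $A_0(F)$.
\end{proof}

The last two remarks describe the role of Tolsa's theorem.

\begin{remark}\label{Needed}
Theorem \ref{Main} implies the qualitative form of Theorem \ref{Tolsa}(1). Indeed, let $E$ be compact with $\alpha(E)>0$. Take an open disc $B\supset E$, and let $\eta$ be given by Theorem \ref{Main} for $K=\overline B$ and $U=B\setminus E$. If $\eta(E)=0$, then every function in $P(\CT\eta,K)=A(K,U)$ is analytic in $B$. This forces $A_0(E)=\{0\}$, a contradiction. So $\eta|_E\ne0$. Moreover $\eta|_E=\varphi\eta$ for a smooth cutoff $\varphi$, so its Cauchy transform $T_\varphi\CT\eta$ is continuous. Hence $\alpha_+(E)>0$.
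\end{remark}

\begin{remark}\label{Free}
The existence of some $\phi\in A(K,U)$ with $A(K,U)=P(\phi,K)$, and hence the answer to Question \ref{Q}, does not require Theorem \ref{Tolsa}. In Step 1 of the proof of Theorem \ref{Discs}, replace $\CT\mu_j$ by a function $g_j\in C_0(\C)$, analytic off a compact subset of $E\cap B_j$, with $\|g_j\|\le2$ and $g_j'(\infty)=-w(a_j)$. It exists by the definition of $\alpha$. The function $(z-a_j)g_j+w(a_j)\in C_0(\C)$ is analytic off the same set and is bounded by $3$. So the coefficient of $(z-a_j)^{-2}$ in the Laurent series of $g_j$ has modulus at most $3w(a_j)$. For $a$ and $j$ as in Step 1, expanding $g=h(a)g_j/w(a_j)$ about $a$ therefore gives
\[
|g(z)-h(a)k(a-z)-b\cdot(\nabla k)(a-z)|\lesssim(1+|a-z|)^{-3}
\]
for some $b\in\mathbb R^2$ with $|b|\le5h(a)$. Integration against $\nu$ yields \eqref{Point} with $5$ in place of $3$, which changes only the constants in Step 4. Thus the first assertion of Corollary \ref{Approx} holds with $g_j$ in place of $\CT\mu_j$. Now run the proof of Theorem \ref{Generic} in the Banach space $A_0(D\setminus U)$ instead of $M_c^+(F)$, perturbing the complex coefficients $c_j$ so that none is zero.
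\end{remark}

\end{document}
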